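# A Direct Proof of the Variety Theorem Without Boolean Operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkmann, Milius and Urbat showed that classes of regular languages closed under derivatives and homomorphic preimages, with no boolean closure required, are classified by pseudovarieties of lattice bimodules. Their proof composes four lattice isomorphisms and rests on the duality between algebraic completely distributive lattices and posets. We give a short, self-contained proof in which every bimodule is finite. Its main tool is an elementary fact: a set of two-valued morphisms separates the elements of a finite distributive lattice only if it contains all of them.

## 1 Introduction

Algebraic language theory classifies regular languages by the finite algebras that recognize them. Its organizing principle is Eilenberg's *variety theorem* [6], which matches pseudovarieties of finite monoids with classes of regular languages closed under boolean operations, derivatives and homomorphic preimages. Richer algebras allow for weaker closure properties. Pin [10] removed complementation by passing to ordered monoids, and Polák [11] retained just one of union and intersection by passing to idempotent semirings.

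Klíma and Polák [8] asked for a correspondence with no boolean operations at all. Birkmann, Milius and Urbat [4,5] provided one. They call the resulting language classes *basic varieties*, an example being the languages accepted by Kondacs–Watrous quantum automata. On the algebraic side they use *lattice bimodules*, which consist of a monoid acting on a distributive lattice.

**Basic Variety Theorem** [4]. *Basic varieties of regular languages and pseudovarieties of lattice bimodules form isomorphic lattices.*

The proof in [4] follows the categorical approach of [12,13]. It passes from pseudovarieties to theories of lattice bimodules, then to theories of $\mathbb U$-quotients, then to cotheories of languages, and finally to basic varieties. This requires free completely distributive lattices on infinite sets, unary presentations, and a dual equivalence of categories.

We obtain the same isomorphism without any of these notions. Call a morphism from a finite distributive lattice to the two-element chain a *point*. The proof is driven by one statement:

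> *A set of points separates the elements of the lattice if and only if it is the set of all points.*

The "only if" direction shows that subbimodules of products recognize no new languages. It also identifies the languages recognized by a syntactic bimodule. The "if" direction lets us recover a bimodule from its languages. Besides this statement we need two short lemmas, and all three are proved in full in the appendix. The only result we import is the existence of the syntactic monoid.

Several ingredients are not new. The definitions and Lemma 2.4 are from [4]. The statement on points is a small part of Birkhoff's representation theory [3], and its use for products resembles Jónsson's lemma [7]. The bimodule of Lemma 4.3 is a two-sorted form of the syntactic lattice algebra of [8]. The four-step plan of the main proof is Eilenberg's, and its last step uses the standard device of exhibiting a division by its graph. Other variety theorems with weakened closure properties, for different structures, appear in [1,2,9]. Our contribution is to show that these elementary means suffice for the full theorem.

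## 2 Finite Lattice Bimodules

In this section we recall lattice bimodules and state the two algebraic lemmas that we need.

Lattices are nonempty, finite and distributive. Sublattices contain $\bot$ and $\top$, and lattice morphisms preserve $\vee,\wedge,\bot,\top$. These are exactly the finite completely distributive lattices and their morphisms as used in [4]. The theorem involves only finite bimodules, so nothing is lost by this restriction.

**Definition 2.1.** A *(finite lattice) bimodule* $A=(M,D)$ consists of a finite monoid $M$, a lattice $D$, a map $\iota\colon M\to D$, and a left action $\triangleright$ and a right action $\triangleleft$ of $M$ on $D$ by lattice morphisms, such that
$$(m\triangleright d)\triangleleft n=m\triangleright(d\triangleleft n),\qquad m\triangleright\iota(n)=\iota(mn)=\iota(m)\triangleleft n .$$
A *homomorphism* $f=(f^\star,f^\diamond)$ is a pair of a monoid homomorphism and a lattice morphism that preserves $\iota$, $\triangleright$ and $\triangleleft$. It is *injective* or *surjective* if both components are.

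Bijective homomorphisms are isomorphisms. Products are formed componentwise, and the empty product has one element in each sort.

**Definition 2.2.** A bimodule $A=(M,D)$ is

1. *$\star$-generated* if $\iota[M]$ generates the lattice $D$;
2. *reduced* if every surjective homomorphism $e\colon A\to A'$ with $e^\diamond$ bijective is an isomorphism.

We call $A$ *admissible* if it has both properties.

**Notation 2.3.** For a submonoid $N\subseteq M$, let $\langle N\rangle=(N,E)$, where $E$ is the sublattice of $D$ generated by $\iota[N]$. Each element of $N$ acts on either side by a lattice morphism that maps $\iota[N]$ into itself, and hence $E$ into itself. So $\langle N\rangle$ is a $\star$-generated subbimodule of $(M,D)$.

**Lemma 2.4.** *A $\star$-generated bimodule is reduced if and only if $\iota$ is injective.*

A *point* of a lattice $D$ is a lattice morphism $p\colon D\to 2$, where $2=\{0<1\}$. A set $P$ of points *separates* $D$ if for all $d\neq d'$ in $D$ some $p\in P$ satisfies $p(d)\neq p(d')$.

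**Lemma 2.5.** *A set of points separates $D$ if and only if it contains every point of $D$.*

## 3 Pseudovarieties of Admissible Bimodules

We now describe the algebraic side of the correspondence.

**Definition 3.1.** A *pseudovariety of lattice bimodules* is a class $\mathcal V$ of admissible bimodules with the following closure properties.

1. If $B\to A$ is a surjective homomorphism, $B\in\mathcal V$ and $A$ is reduced, then $A\in\mathcal V$.
2. If $A\to A_1\times\dots\times A_n$ is an injective homomorphism, where $n\ge0$, all $A_i\in\mathcal V$ and $A$ is $\star$-generated, then $A\in\mathcal V$.

Pseudovarieties are closed under intersection, so they form a lattice under inclusion.

**Remark 3.2.** Applied to admissible bimodules, both constructions yield admissible bimodules. In (1), a surjective homomorphism maps generators to generators, so $A$ is $\star$-generated. In (2), injectivity of $\iota$ passes to products and subbimodules, so $A$ is reduced by Lemma 2.4.

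## 4 Basic Varieties and Syntactic Bimodules

We turn to the language side. Alphabets $\Sigma,\Delta$ are finite sets, and a language over $\Sigma$ is identified with its characteristic function $L\colon\Sigma^\star\to2$. Its *derivatives* are the languages $v^{-1}Lw^{-1}\colon u\mapsto L(vuw)$ for $v,w\in\Sigma^\star$. Its *preimage* under a monoid homomorphism $g\colon\Delta^\star\to\Sigma^\star$ is $g^{-1}L=L\circ g$.

**Definition 4.1.** A *basic variety* is a family $V=(V_\Sigma)_\Sigma$, where $V_\Sigma$ is a set of regular languages over $\Sigma$, that is closed under derivatives and preimages.

Basic varieties form a lattice under pointwise inclusion. We write $L\in V$ if $L\in V_\Sigma$ for the alphabet $\Sigma$ of $L$.

**Definition 4.2.** A bimodule $(M,D)$ *recognizes* $L\colon\Sigma^\star\to 2$ if
$$L=p\circ\iota\circ h$$
for some monoid homomorphism $h\colon\Sigma^\star\to M$ and some point $p$ of $D$.

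This agrees with recognition in [4]. There $h$ is first extended to the free lattice bimodule on $\Sigma$, and that extension exists uniquely.

We use the usual *lifting property* of free monoids. If $e\colon N\to M$ is a surjective monoid homomorphism, then every homomorphism $h\colon\Sigma^\star\to M$ has the form $e\circ g$ for a homomorphism $g\colon\Sigma^\star\to N$. To obtain $g$, choose an $e$-preimage of $h(a)$ for each letter $a$.

**Lemma 4.3.** *Every regular language $L$ is recognized by an admissible bimodule $A_L$ that recognizes only preimages of derivatives of $L$.*

## 5 Proof of the Basic Variety Theorem

For a pseudovariety $\mathcal V$ and a basic variety $V$, put
$$\begin{aligned}
\mathsf{Lang}(\mathcal V)&=\text{the languages recognized by some member of }\mathcal V,\\
\mathsf{Mod}(V)&=\text{the admissible bimodules that recognize only languages in }V.
\end{aligned}$$
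These are the two maps that result from composing the isomorphisms of [4].

**Theorem 5.1 (Basic Variety Theorem).** *The maps $\mathsf{Lang}$ and $\mathsf{Mod}$ are mutually inverse isomorphisms between the lattice of pseudovarieties of lattice bimodules and the lattice of basic varieties of regular languages.*

*Proof.* Both maps preserve inclusion, so it suffices to prove the following four claims.

**(1) $\mathsf{Lang}(\mathcal V)$ is a basic variety.** Let $L=p\circ\iota\circ h$ be recognized by $(M,D)\in\mathcal V$. Then $L$ is regular because $M$ is finite. The same bimodule recognizes the preimages and derivatives of $L$, since
$$g^{-1}L=p\circ\iota\circ(h\circ g),\qquad v^{-1}Lw^{-1}=p'\circ\iota\circ h,$$
where $p'$ is the point $d\mapsto p(h(v)\triangleright d\triangleleft h(w))$.

**(2) $\mathsf{Mod}(V)$ is a pseudovariety.** Let $A=(M,D)$ arise from members of $\mathsf{Mod}(V)$ by one of the constructions in Definition 3.1. It is admissible by Remark 3.2. We show that every language $L=p\circ\iota\circ h$ recognized by $A$ lies in $V$.

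Suppose that $e\colon B\to A$ is surjective with $B\in\mathsf{Mod}(V)$. Lift $h$ to get $h=e^\star\circ g$. Then $L=(p\circ e^\diamond)\circ\iota\circ g$ is recognized by $B$, so $L\in V$.

Suppose that $(f_1,\dots,f_n)\colon A\to\prod_i A_i$ is injective with $A_i=(M_i,D_i)\in\mathsf{Mod}(V)$. Consider the points $q\circ f_i^\diamond$ of $D$, where $1\le i\le n$ and $q$ is a point of $D_i$. They separate $D$, because the $f_i^\diamond$ are jointly injective and each $D_i$ is separated by its points (Lemma 2.5). By the other direction of Lemma 2.5, $p=q\circ f_i^\diamond$ for some $i$ and $q$. Then $L=q\circ\iota\circ(f_i^\star\circ h)$ is recognized by $A_i$, so $L\in V$.

**(3) $\mathsf{Lang}(\mathsf{Mod}(V))=V$.** The inclusion $\subseteq$ holds by definition. If $L\in V$, then all preimages of derivatives of $L$ lie in $V$. By Lemma 4.3, $A_L$ belongs to $\mathsf{Mod}(V)$ and recognizes $L$.

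**(4) $\mathsf{Mod}(\mathsf{Lang}(\mathcal V))=\mathcal V$.** The inclusion $\supseteq$ holds by definition. Let $A=(M,D)\in\mathsf{Mod}(\mathsf{Lang}(\mathcal V))$. Choose a surjective homomorphism $h\colon\Sigma^\star\to M$, for instance with $\Sigma=M$, and let $p_1,\dots,p_n$ be all the points of $D$. Each language $p_i\circ\iota\circ h$ is recognized by some $A_i=(M_i,D_i)\in\mathcal V$, say
$$p_i\circ\iota\circ h=q_i\circ\iota\circ h_i. \tag{5.1}$$
Inside $A\times A_1\times\dots\times A_n$, form the subbimodule
$$R=(N,E)=\langle N\rangle,\qquad N=\{(h(w),h_1(w),\dots,h_n(w)) : w\in\Sigma^\star\}.$$
It is admissible by Remark 3.2. We examine its two projections
$$A\xleftarrow{\ \rho\ }R\xrightarrow{\ \pi\ }A_1\times\dots\times A_n .$$

*The projection $\pi$ is injective.* The tuples $(d,d_1,\dots,d_n)$ satisfying $p_i(d)=q_i(d_i)$ for all $i$ form a sublattice of $D\times D_1\times\dots\times D_n$. By (5.1) this sublattice contains $\iota[N]$, and hence $E$. The $p_i$ separate $D$ by Lemma 2.5, so the first entry of a tuple in $E$ is determined by the others. Thus $\pi^\diamond$ is injective. By Lemma 2.4 so is $\pi^\diamond\circ\iota=\iota\circ\pi^\star$, and therefore so is $\pi^\star$. Definition 3.1(2) gives $R\in\mathcal V$.

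*The projection $\rho$ is surjective.* We have $\rho^\star[N]=h[\Sigma^\star]=M$. Hence $\rho^\diamond[E]$ is a sublattice containing $\iota[M]$, so it equals $D$. Since $A$ is reduced, Definition 3.1(1) gives $A\in\mathcal V$. ∎

## 6 Conclusion and Future Work

We have proved the Basic Variety Theorem directly from the definitions, bypassing theories and cotheories. Step (2) explains the absence of boolean operations. A point of a product of lattices depends on a single factor, so a product of bimodules cannot combine languages as a product of monoids does.

Step (3) shows that $L\in V$ if and only if $A_L\in\mathsf{Mod}(V)$, and $A_L$ can be computed from the syntactic monoid of $L$. A natural next step is to use this explicit bimodule to study membership in particular basic varieties, such as those defined by quantum automata.

## Appendix

Here we prove the three lemmas.

### A Details for Section 2

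**Proof of Lemma 2.4.** Suppose that $\iota$ is injective, and let $e$ be a surjective homomorphism with $e^\diamond$ bijective. Then $\iota\circ e^\star=e^\diamond\circ\iota$ is injective. So $e^\star$ is injective and $e$ is an isomorphism.

Conversely, let $(M,D)$ be $\star$-generated and reduced. Write $m\equiv n$ if $\iota(m)=\iota(n)$. The identities
$$m\triangleright\iota(k)=\iota(mk)=\iota(m)\triangleleft k,\qquad \iota(k)\triangleleft m=\iota(km)=k\triangleright\iota(m)$$
show that $\equiv$ is a monoid congruence. They also show that congruent elements act identically, on either side, on the generators $\iota(k)$, and hence on all of $D$. The operations therefore descend to a bimodule $(M/{\equiv},D)$. The quotient map and $\mathrm{id}_D$ form a surjective homomorphism onto it, which is an isomorphism because $(M,D)$ is reduced. So $\equiv$ is equality. ∎

**Proof of Lemma 2.5.** *The set of all points separates $D$.* Let $a\ne b$, say $a\not\le b$. Choose $c$ minimal subject to $c\le a$ and $c\not\le b$, and put $p(d)=1$ iff $c\le d$. Then $p$ is monotone, preserves meets, and satisfies $p(a)=1$ and $p(b)=0$. If $c\le\bigvee S$, then $c=\bigvee_{s\in S}(c\wedge s)$ by distributivity, so $c\wedge s\not\le b$ for some $s\in S$. Minimality gives $c\wedge s=c$, that is, $c\le s$. Thus $p$ also preserves joins and is a point.

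*A separating set $P$ contains every point $p$.* Put
$$a=\bigwedge p^{-1}(1),\qquad b=\bigvee p^{-1}(0).$$
Then $p(a)=1$ and $p(b)=0$, so $a\neq a\wedge b$. Some $q\in P$ distinguishes these two elements, which forces $q(a)=1$ and $q(b)=0$. If $p(d)=1$, then $d\ge a$ and so $q(d)=1$. If $p(d)=0$, then $d\le b$ and so $q(d)=0$. Hence $p=q\in P$. ∎

### B Details for Section 4

**Proof of Lemma 4.3.** Let $M$ be the syntactic monoid of $L\colon\Sigma^\star\to2$ (see [6]). Thus $M$ is finite, and $L=\chi\circ\eta$ for a surjective homomorphism $\eta\colon\Sigma^\star\to M$ and a map $\chi\colon M\to2$ such that
$$\chi(xmy)=\chi(xny)\ \text{ for all }x,y\in M\quad\Longrightarrow\quad m=n. \tag{B.1}$$
On the lattice $2^{M\times M}$, ordered pointwise, define
$$\iota(m)(x,y)=\chi(xmy),\qquad (m\triangleright d)(x,y)=d(xm,y),\qquad (d\triangleleft m)(x,y)=d(x,my).$$
The maps $m\triangleright(-)$ and $(-)\triangleleft m$ only reindex coordinates, so they are lattice morphisms. They define commuting actions by the monoid laws. Both $m\triangleright\iota(n)$ and $\iota(m)\triangleleft n$ send $(x,y)$ to $\chi(xmny)$, so both equal $\iota(mn)$. Hence $(M,2^{M\times M})$ is a bimodule.

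Let $A_L=(M,D)$ be its subbimodule $\langle M\rangle$. By (B.1) the map $\iota$ is injective, so $A_L$ is admissible by Lemma 2.4. The evaluations $p_{x,y}\colon d\mapsto d(x,y)$ are points of $D$, and $A_L$ recognizes $L=p_{1,1}\circ\iota\circ\eta$.

The evaluations separate $D$, so by Lemma 2.5 there are no other points. Any language recognized by $A_L$ therefore has the form $K=p_{x,y}\circ\iota\circ h$ with $h\colon\Delta^\star\to M$. Since $\eta$ is surjective, we can write $x=\eta(v)$, $y=\eta(w)$ and $h=\eta\circ g$ for a homomorphism $g\colon\Delta^\star\to\Sigma^\star$. For all $u\in\Delta^\star$,
$$K(u)=\chi\bigl(\eta(v)\,\eta(g(u))\,\eta(w)\bigr)=L(v\,g(u)\,w).$$
Thus $K=g^{-1}(v^{-1}Lw^{-1})$. ∎
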